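\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Spikes and topology for nonlocal equations]{Number of spikes and topology of the domain\\ for the nonlocal Schr\"odinger equation\\ with Dirichlet datum}
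\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a smooth bounded domain, $n\ge2$, $s\in(0,1)$ and $1<p<\frac{n+2s}{n-2s}$. We study the positive solutions of
$$\eps^{2s}(-\Delta)^sU+U=U^p\quad\mbox{in }\Omega$$
that vanish outside $\Omega$, with no assumption on their energy or Morse index. In the plane, the number of spikes stays bounded as $\eps\to0$ if and only if $\Omega$ is simply connected. In any dimension, solutions either split into finitely many spikes, at distinct points in equilibrium for a Riesz interaction, or concentrate on a set that carries a generalized closed geodesic of $\overline\Omega$. If $\Omega$ has nontrivial homology, there are solutions with $k$ spikes for every $k$, and the number of solutions grows at least like a power of $1/\eps$. The main tool is a lower bound for the Pohozaev functional that remains valid where the solution is not close to a sum of spikes.
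\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $s\in(0,1)$ and $p\in\left(1,\frac{n+2s}{n-2s}\right)$, and let $\Omega\subset\R^n$ be a smooth, bounded, connected open set with exterior unit normal $\nn$. For $\eps\in(0,1]$ we study the problem
\begin{equation}\label{EQ}
\begin{cases}
\eps^{2s}(-\Delta)^sU+U=U^p,\quad U>0&\mbox{in }\Omega,\\
U=0&\mbox{in }\R^n\setminus\Omega.
\end{cases}
\end{equation}
Solutions are weak solutions in $H^s(\R^n)$, and
$$(-\Delta)^sU(x)=c_{n,s}\,{\rm P.V.}\int_{\R^n}\frac{U(x)-U(y)}{|x-y|^{n+2s}}\,dy$$
is the operator with symbol $|\xi|^{2s}$. The limit equation is
\begin{equation}\label{LIM}
(-\Delta)^sW+W=W^p.
\end{equation}
We call \emph{profile} a positive solution of \eqref{LIM} in $\R^n$ that is radially decreasing and vanishes at infinity. There is a unique profile $w$ of least energy \cite{FLS}. We normalize the energies by
$$\cE_\eps(U):=\frac{p-1}{2(p+1)}\,\eps^{-n}\int_\Omega U^{p+1},\qquad
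\cE_0:=\frac{p-1}{2(p+1)}\int_{\R^n}w^{p+1}.$$
Up to multiplicative constants, $\cE_\eps(U)$ counts the spikes of $U$ (see Lemma~\ref{decay}).

D\'avila, del Pino, Dipierro and Valdinoci \cite{DDDV} constructed one solution of \eqref{EQ}, which is close to a single rescaled copy of $w$. Our aim is to describe \emph{all} the solutions for small $\eps$, and to decide when they can have many spikes.

Set $\theta:=2^{-1/(p-1)}$. A \emph{concentrating sequence} is a sequence of solutions $U_j$ of \eqref{EQ}, with $\eps=\eps_j\to0$, such that the sets $\{U_j\ge\theta\}$ converge in the Hausdorff distance to a compact set $\cK\subseteq\overline\Omega$. Every sequence of solutions with $\eps_j\to0$ has a concentrating subsequence, and we will see that $U_j\to0$ locally uniformly outside $\cK$. In the plane, the answer is purely topological.

\begin{thm}\label{TH1}
Let $n=2$. The supremum of $\cE_\eps(U)$, over all $\eps\in(0,1]$ and all solutions $U$ of \eqref{EQ}, is finite if and only if $\Omega$ is simply connected.

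Moreover, in any planar domain, a concentrating sequence has bounded energy if and only if $\cK$ surrounds no hole, that is, $\R^2\setminus\overline\Omega$ lies in one connected component of $\R^2\setminus\cK$.
\end{thm}

This follows from two results that hold in every dimension. We say that a vector field $X\in C_c^\infty(\R^n,\R^n)$ is \emph{outward} if $X\cdot\nn>0$ on $\partial\Omega$. It is \emph{expanding} on a set if $e\cdot DX(x)e>0$ for every point $x$ of the set and every unit vector $e$.

\begin{thm}\label{TH2}
For a concentrating sequence, the following are equivalent:
\begin{itemize}
\item[(i)] the energies $\cE_{\eps_j}(U_j)$ are bounded;
\item[(ii)] $\cK$ is finite;
\item[(iii)] $\cK$ is totally disconnected;
\item[(iv)] some outward vector field is expanding on $\cK$.
\end{itemize}
In this case, let $P_1,\dots,P_k$ be the distinct points of $\cK$. Up to a subsequence, there are profiles $W_i$ and points $P_{i,j}\to P_i$, with $\dist(P_{i,j},\R^n\setminus\Omega)\ge c\,\eps_j^{2s/(n+4s+1)}$, such that
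\begin{equation}\label{shape}
U_j(x)-\sum_{i=1}^kW_i\Big(\frac{x-P_{i,j}}{\eps_j}\Big)\to0\quad\mbox{uniformly in }\R^n.
\end{equation}
If $k=1$, then $P_1\in\Omega$. If $k\ge2$, then, with $\mu_l:=\int W_l^p$ and suitable $\lambda_i\ge0$,
\begin{equation}\label{balance}
F_i:=\sum_{l\ne i}\mu_l\,\frac{P_l-P_i}{|P_l-P_i|^{n+2s+2}}=
\begin{cases}0&\mbox{if }P_i\in\Omega,\\ \lambda_i\,\nn(P_i)&\mbox{if }P_i\in\partial\Omega.\end{cases}
\end{equation}
\end{thm}

\begin{thm}\label{TH3}
Assume that $H_d(\Omega;\mathbb Z)\ne0$ for some $d\ge1$. There are $c,C>0$ such that, for every $\eps\in(0,1]$ and every integer $k$ with $1\le k\le c\,\eps^{-2s/(1+2s)}$, problem \eqref{EQ} has a solution $U_{\eps,k}$ with
$$|\cE_\eps(U_{\eps,k})-k\,\cE_0|\le Ck\,(k\eps)^{2s}<\cE_0/2.$$
In particular these solutions are distinct. For fixed $k$, they can be chosen so that
$$U_{\eps,k}(x)-\sum_{i=1}^kw\Big(\frac{x-P_{i,\eps}}{\eps}\Big)\to0\quad\mbox{uniformly as }\eps\to0,$$
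where the mutual distances of the points $P_{i,\eps}$ stay bounded away from zero.
\end{thm}

Condition (iv) has a dual form. By the Hahn--Banach theorem, it fails exactly when there is a probability measure $\mathcal V$ on $\cK\times S^{n-1}$ such that
$$\int e\cdot DX(x)e\;d\mathcal V(x,e)\le0\quad\mbox{for every outward }X.$$
Such a $\mathcal V$ is a one-dimensional varifold that is stationary under the constraint of lying in $\overline\Omega$. We think of it as a generalized closed geodesic; the inner circle of an annulus is an example. Thus solutions with unbounded energy always concentrate along such an object.

By \eqref{balance}, if $k\ge2$ every vertex of the convex hull of $\cK$ lies on $\partial\Omega$. So, in spite of the Dirichlet condition, at least two of the spikes in Theorem~\ref{TH3} converge to the boundary. In a domain that is star-shaped about the origin, a small perturbation of $X(x)=x$ satisfies (iv). Moreover $\sum\mu_iF_i\cdot P_i<0$ when $k\ge2$, which contradicts \eqref{balance}. There, every solution is a single interior spike for small $\eps$.

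\medskip
We now outline the proof of Theorem~\ref{TH2}. The function $u(x):=U(\eps x)$ solves \eqref{LIM} in $D:=\Omega/\eps$. Let $\Gamma$ be the fundamental solution of $(-\Delta)^s+1$ and $\beta:=1+1/p$. The \emph{tension} of a function $g\ge0$ along a vector field $Z$ is
\begin{equation}\label{tension}
T_Z(g):=\frac12\iint N_Z(x,y)\,g(x)g(y)\,dx\,dy-\frac1{p+1}\int g^\beta\dv Z\,dx,
\end{equation}
where $N_Z(x,y):=-(Z(x)-Z(y))\cdot\nabla\Gamma(x-y)$. An inequality of Pohozaev type shows that $T_Z(u^p)$ is negative, up to lower order terms, when $Z$ is outward. On the other hand, well separated spikes attract each other, and this gives a positive tension where $Z$ is expanding.

The difficulty is that, without an energy bound, $u$ need not resemble a sum of spikes. It may look locally like any bounded positive solution of \eqref{LIM}, and these are not classified. We handle such regions by cutting the superlevel sets of $u$ into parallel segments. Pairs of short segments contribute a nonnegative amount, which vanishes only if their midpoints are aligned. Long segments contribute a positive amount because $p>1$. This argument needs neither uniqueness nor nondegeneracy of the profiles. Theorem~\ref{TH3} is obtained from a linking argument on the whole constraint manifold.

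\medskip
For $s=1$, single spikes were located by Ni and Wei \cite{NW} and by Li and Nirenberg \cite{LN}. Dancer and Yan \cite{DY} found solutions with any fixed number of spikes in domains with nontrivial topology; see also \cite{DHP}. Theorem~\ref{TH3} is a nonlocal version of their result in which $k$ may grow with $1/\eps$, as it does in \cite{LNW} for the Neumann problem. Energy bounds in simply connected planar domains are known for some other local equations, through conformal maps \cite{Ba,HWZ}.

For $s<1$, solutions with several spikes were built in $\R^n$ in \cite{DDW}, and in bounded domains by Medina and Wu \cite{MW}. In both papers the spikes are held in place by a nonconstant potential. We are not aware of earlier results on \eqref{EQ} that produce arbitrarily many spikes or bound their number. We do not locate the single interior spike, and we do not claim that the exponent in Theorem~\ref{TH3} is optimal.

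Several of our tools have known origins. The Pohozaev identity for $(-\Delta)^s$ is due to Ros-Oton and Serra \cite{RS2}; see \cite{DFW} for general vector fields. The use of segments, and the sign of their interaction, come from continuous Steiner symmetrization \cite{Br,CHVY}. Barycenter spaces were introduced in this context by Bahri and Coron \cite{BC}, and our min-max class follows Djadli and Malchiodi \cite{DM}.

\medskip
Section~\ref{S:reg} collects uniform estimates. The Pohozaev inequality is proved in Section~\ref{S:ext}, and the lower bound on the tension in Section~\ref{S:ten}. They are combined in Sections~\ref{S:split} and~\ref{S:energy} to bound the energy. Section~\ref{S:minmax} contains the variational construction, and Section~\ref{S:end} concludes the proofs. Two facts from geometry and topology are proved in the appendix.

\section{Some regularity and decay estimates}\label{S:reg}

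We write $q:=n+2s$, $K(x):=(1+|x|)^{-q}$, $d(x):=\dist(x,\partial D)$ and
$$\|v\|^2:=\int_{\R^n}|(-\Delta)^{s/2}v|^2+v^2.$$
The space $H^s_0(D)$ consists of the functions in $H^s(\R^n)$ that vanish outside $D$. We fix a smooth function $b$ which is negative in $\Omega$, positive outside $\overline\Omega$, constant near infinity, and equal to the signed distance near $\partial\Omega$. Constants $c,C>0$ do not depend on $\eps$.

The kernel $\Gamma$ is radial, positive definite, has integral one, and satisfies
\begin{equation}\label{Gamma}
\Gamma(r)\asymp-r\Gamma'(r)\asymp\min\{r^{2s-n},r^{-q}\},\qquad\lim_{r\to\infty}r^{q+1}|\Gamma'(r)|\in(0,\infty).
\end{equation}
Indeed, the bounds and asymptotics of $\Gamma$ follow by integrating those of the fractional heat kernel \cite{BG} against $e^{-t}dt$, and $-\Gamma'(r)/(2\pi r)$ is the corresponding kernel in dimension $n+2$. We will also use
\begin{equation}\label{KK}
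K(x-y)K(x-z)\le CK(y-z)\big(K(x-y)+K(x-z)\big),\qquad K*K+\Gamma*K\le CK.
\end{equation}
If $v$ solves \eqref{LIM} in an open set and vanishes outside it, testing with $\zeta^2v$, for $\zeta\in C_c^\infty(\R^n)$, gives
\begin{equation}\label{product}
\|\zeta v\|^2=\int\zeta^2v^{p+1}+\frac{c_{n,s}}2\iint v(x)v(y)\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^q}\,dx\,dy.
\end{equation}

We rely on the following known results about bounded, continuous, nonnegative solutions. In a half-space, solutions are understood to vanish in the complement.
\begin{itemize}
\item[(A)] The equation $(-\Delta)^sv=v^p$ has only the zero solution, both in $\R^n$ \cite{CLL} and in a half-space \cite{FW}.
\item[(B)] A solution of \eqref{LIM} in $\{x_n>0\}$ is nondecreasing in $x_n$ \cite{BDGQ}.
\item[(C)] A nonzero solution of \eqref{LIM} in $\R^n$ that vanishes at infinity is a translate of a profile \cite{CLL}.
\end{itemize}

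\begin{lem}\label{holder}
There is $M>0$ such that $\|u\|_{C^s(\R^n)}\le M$ for every $\eps\in(0,1]$ and every solution. Moreover $u\in W^{1,1}(\R^n)$.
\end{lem}

\begin{proof}
Each solution is bounded, since $p$ is subcritical. The barrier and the interior estimates of \cite[Section 2]{RS1} give
$$\|v\|_{C^s(\R^n)}\le C\big(\|v\|_{L^\infty}+\|(-\Delta)^sv\|_{L^\infty(t\Omega)}\big)$$
for $v$ vanishing outside $t\Omega$. The constant is uniform for $t\ge1$, since it only involves the radius of exterior balls. So it suffices to bound $\max u$. If $\max u_j\to\infty$, we divide $u_j$ by its maximum and dilate by $(\max u_j)^{(p-1)/(2s)}$ around a maximum point. A subsequence converges to a nonzero function that contradicts (A). Finally, $|\nabla u|\le C_\eps d^{s-1}$ in $D$ by \cite[Corollary 1.6]{RS1}.
\end{proof}

By Lemma~\ref{holder} and \eqref{product}, translates of solutions converge locally uniformly, along subsequences, to functions in $C^s\cap H^s_{\rm loc}$.

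\begin{lem}\label{liouville}
Let $H$ be $\R^n$ or $\{x_n>0\}$. Let $0\le v\in C^s(\R^n)\cap H^s_{\rm loc}(\R^n)$ be a bounded solution of \eqref{LIM} in $H$ that vanishes outside $H$. If $H$ is the half-space, then $v\equiv0$. If $H=\R^n$ and $v$ is nondecreasing in $x_n$, then $v$ is independent of $x_n$.
\end{lem}

\begin{proof}
By (B), $v$ is nondecreasing in $x_n$ in both cases. So it is enough to show that $\phi:=v(\cdot+e_n)-v\ge0$ vanishes. Suppose not. By convexity, $(-\Delta)^s\phi+\phi\ge pv^{p-1}\phi$ in $H$, and hence $\phi>0$ in $H$. Testing with $\psi^2/\phi$ gives $p\int v^{p-1}\psi^2\le\|\psi\|^2$ for $\psi\in C_c^\infty(H)$, and by density for $\psi\in H^s_0(H)$. We take $\psi=\zeta v$ and use \eqref{product}. Since $p>1$, we get
$$\int\zeta^2v^2\le\|\zeta v\|^2\le C\int v^2(x)\int\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^q}\,dy\,dx.$$
The inequality between the outer terms extends to all $\zeta\in H^s(\R^n)$. For $\zeta(x)=(1+|x/R|^2)^{-q/4}$, the inner integral is at most $CR^{-2s}\zeta^2(x)$, by scaling and \eqref{KK}. Taking $R$ large gives $v\equiv0$, a contradiction.
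\end{proof}

\begin{lem}\label{rho}
There is $\rho\ge1$ such that $\{W\ge\theta\}$ has diameter less than $\rho$ for every profile $W\le M$.
\end{lem}

\begin{proof}
Otherwise there are profiles $W_j\le M$ and $R_j\to\infty$ with $W_j(R_je_n)=\theta$. A subsequence of $W_j(\cdot-R_je_n)$ converges to a solution $v=v(x_n)$ which is nondecreasing and has $v(0)=\theta$. By Lemma~\ref{liouville}, $v\equiv\theta$, which is not a solution.
\end{proof}

For a solution $u$ we set $f:=u^p$ and $V:=\Gamma*f$. We also define $\nu:=0$ in $\overline D$ and
$$\nu(y):=c_{n,s}\int_D\frac{u(x)}{|x-y|^q}\,dx\quad\mbox{for }y\notin\overline D.$$
Since $u\le Md^s$, we have $\nu\le Cd^{-s}$ and $\nu\in L^1(\R^n)$. Moreover $(-\Delta)^su+u=f-\nu$ in $\R^n$. There is no additional term on $\partial D$, because a test function cut off at distance $t$ from $\partial D$ contributes $O(t^{1-s})$. Therefore
\begin{equation}\label{rep}
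u=V-h,\qquad h:=\Gamma*\nu\ge0.
\end{equation}

We choose a maximal family of points $\xi_1,\dots,\xi_m\in\{u\ge\theta\}$ with mutual distances at least $\rho$, and call them the \emph{centers} of $u$. There is at least one, since $\max u\ge1$. We set
$$d_i:=d(\xi_i),\qquad d_*:=\min_id_i,\qquad\Sigma:=\sum_{i=1}^mK(\cdot-\xi_i).$$

\begin{lem}\label{decay}
We have
\begin{equation}\label{upper}
u\le V\le C\Sigma,\qquad\Sigma(x)\le C\big(1+\min_i|x-\xi_i|\big)^{-2s},
\end{equation}
and $u\ge\theta/2$ in $B_{r_0}(\xi_i)$, for a fixed $r_0\in(0,1/2)$. In particular $\cE_\eps(U)\asymp m$. Moreover $d_*\to\infty$ and $\sup h\to0$ as $\eps\to0$, uniformly among solutions.
\end{lem}

\begin{proof}
By the choice of $\theta$,
$$(-\Delta)^su+\tfrac12u\le M^p\,1_{\{u\ge\theta\}}\le M^p\sum_i1_{B_\rho(\xi_i)}\quad\mbox{in }\R^n.$$
The fundamental solution of $(-\Delta)^s+\frac12$ is a rescaling of $\Gamma$, so $u\le C\Sigma$. Then $V\le C\Sigma$ by \eqref{KK}. The bound on $\Sigma$ follows from the separation of the centers, and the lower bound on $u$ from Lemma~\ref{holder}.

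If $d_*$ stayed bounded along a sequence $\eps\to0$, we would obtain a nonzero solution in a half-space, against Lemma~\ref{liouville}. Finally $(-\Delta)^sh+h=0$ in $D$ and $h=V$ outside, so $h\le Cd_*^{-2s}$ by the maximum principle.
\end{proof}

From now on $\eps$ is small. The attraction between the centers and the repulsion of the boundary are measured by
\begin{equation}\label{IF}
\iota_i:=\sum_{l\ne i}K(\xi_i-\xi_l),\qquad\cI:=\sum_i\iota_i,\qquad\cF:=\frac1\eps\sum_id_i^{-q-2s-1},\qquad\Lambda:=\cI+\cF.
\end{equation}
Note that $\iota_i\le C$.

\section{Estimates on the exterior term}\label{S:ext}

The effect of the exterior datum is expressed by
$$\cH:=\int fh=\int V\nu=\iint\Gamma(x-y)\,\nu(x)\nu(y)\,dx\,dy,$$
where we used that $V=h$ outside $D$. This is the analogue, for an arbitrary solution, of the leading term of the reduced energy in \cite{DDDV}.

\begin{lem}\label{Hbound}
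We have $\cH\le C\big(d_*^{-2s}\,\cI+\sum_id_i^{-q-2s}\big)$.
\end{lem}

\begin{proof}
By \eqref{rep} and \eqref{upper}, $\int_{B_1(y)}\nu\le Ch(y)\le C\Sigma(y)$ for every $y$. The values of $\Sigma$ on a unit ball are comparable. Hence $\cH\le C\int\Sigma\,\nu\le C\int_{D'}\Sigma^2$, where $D'$ is the $1$-neighborhood of $\R^n\setminus D$. We expand the square. The diagonal terms are at most $Cd_i^{n-2q}=Cd_i^{-q-2s}$. By \eqref{KK}, the others are at most $Cd_*^{-2s}K(\xi_i-\xi_l)$.
\end{proof}

For a vector field $X$ we write $X_\eps(x):=X(\eps x)/\eps$. By \eqref{Gamma},
\begin{equation}\label{NZ}
|N_Z(x,y)|\le C\,\|DZ\|_{L^\infty}\,\Gamma(x-y).
\end{equation}

\begin{pro}\label{pohozaev}
Let $X$ be outward. Let $Z$ be a smooth vector field with $Z=X_\eps$ outside $D$ and $\|DZ\|_{L^\infty}\le C$. Then
$$T_Z(f)\le-c\,\cF+C\,\cH.$$
\end{pro}

\begin{proof}
Integration by parts gives
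$$\int V\dv(fZ)=\frac12\iint N_Z\,f(x)f(y),\qquad\int u\dv(fZ)=\frac1{p+1}\int f^\beta\dv Z.$$
For the first identity, one cuts $\Gamma$ off near the origin, symmetrizes, and removes the cutoff using \eqref{NZ}. By \eqref{rep}, $T_Z(f)=\int h\dv(fZ)$. We insert $h=\Gamma*\nu$ and integrate by parts for each fixed $y\notin\overline D$. This yields
\begin{equation}\label{P1}
T_Z(f)=\iint N_Z(x,y)f(x)\nu(y)\,dx\,dy+\int\nu\,X_\eps\cdot\nabla V.
\end{equation}
The first term is at most $C\cH$. The second converges absolutely, since $\nu\le Cd^{-s}$ and $|\nabla V|\le C(1+d^{3s/2-1})$ at exterior points near $\partial D$.

Let $\psi\ge c$ be a smooth bounded extension of $X\cdot\nn$ to $\R^n$. Then $Y:=X-\psi\nabla b$ is tangent to $\partial\Omega$. The flow of $Y_\eps$ preserves $\R^n\setminus\overline D$; let $\nu_t$ be the push-forward of $\nu$ by this flow. Since $V=\Gamma*\nu$ outside $D$ and $\Gamma$ is positive definite, the function
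$$t\mapsto2\int V\nu_t-\int\nu_t\,\Gamma*\nu_t=\cH-\int(\nu_t-\nu)\,\Gamma*(\nu_t-\nu)$$
is maximal at $t=0$. For small $t$ the flow changes distances by bounded factors, so we may differentiate the left hand side by dominated convergence. We obtain
\begin{equation}\label{P2}
2\int\nu\,Y_\eps\cdot\nabla V=-\iint N_{Y_\eps}\,\nu(x)\nu(y)\le C\cH.
\end{equation}

It remains to treat the normal part. For $x\in D$ and $y\notin D$, Taylor's formula gives
$$\nabla b(\eps y)\cdot(y-x)\ge\frac{b(\eps y)-b(\eps x)}\eps-C\eps|x-y|^2\ge c\,d(x)-C\eps|x-y|^2.$$
Hence, by \eqref{Gamma},
\begin{equation}\label{P3}
-\frac1\eps\int\nu(y)\,(\psi\nabla b)(\eps y)\cdot\nabla V(y)\,dy\ge\frac c\eps\iint\frac{d(x)\,\Gamma(x-y)}{|x-y|^2}f(x)\nu(y)\,dx\,dy-C\cH.
\end{equation}
We restrict the last integral to $x\in B_{r_0}(\xi_i)$ and $y\in B_{2d_i}(\xi_i)\setminus\overline D$. The latter set has measure at least $cd_i^n$, because $\Omega$ is smooth and $d_i\le C/\eps$. On it, $\nu\ge cd_i^{-q}$ by Lemma~\ref{decay}. So the $i$-th center contributes at least $c\,d_i\,d_i^{-q-2}\,d_i^{-q}\,d_i^n=c\,d_i^{-q-2s-1}$. The claim follows from \eqref{P1}, \eqref{P2} and \eqref{P3}.
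\end{proof}

\section{Estimates on the tension of approximate solutions}\label{S:ten}

In this section $e$ is a unit vector and $g\in C_c(\R^n)$ satisfies $0\le g\le M^p$. We set
$$N_e(z):=-(z\cdot e)\,\partial_e\Gamma(z),\qquad\mbox{so that}\quad0\le N_e\le C\Gamma.$$

A \emph{chord} of $g$ at level $t>0$ is a connected component of the intersection of $\{g>t\}$ with a line parallel to $e$. We denote by $I(x,t)$ the chord through $x$, by $|I|$ the length of $I$, and by $c_I$ the $e$-coordinate of its midpoint. Integration in $dI$ means summing over the chords with a given level and line, and then integrating over levels and lines. We identify $I$ with its length measure, so that $g=\int I\,dI$. The part of $g$ made of chords longer than $R$ is
$$g_{[R]}(x):=\big|\{t\in(0,g(x)):\ |I(x,t)|>R\}\big|.$$
Since $I(x,t)$ shrinks as $t$ grows, these levels form an interval starting at $0$.

Let $\hat I$ be the measure with mass $|I|/2$ at each endpoint of $I$. For a kernel $G$ we write $\langle I,J\rangle_G:=\iint G(x-y)\,I(dx)\,J(dy)$, and similarly with $\hat I$ or $\hat J$.

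\begin{lem}\label{chords}
Let $I,J$ be chords on different lines, and $a(I,J):=(c_J-c_I)\langle I,J\rangle_{\partial_e\Gamma}$. Then $a(I,J)\ge0$, with equality only if $c_I=c_J$. Moreover
\begin{equation}\label{pair}
\langle I,J\rangle_{N_e}-2\langle I,J\rangle_\Gamma+\langle\hat I,J\rangle_\Gamma+\langle I,\hat J\rangle_\Gamma=a(I,J).
\end{equation}
\end{lem}

\begin{proof}
For smooth $\phi$, the integral of $\phi$ against $\hat I-I$ equals $\int_I(x\cdot e-c_I)\,\partial_e\phi$. We apply this to $\Gamma(x-y)$ in each variable and add the results. This gives \eqref{pair}.

For the sign, suppose $\ell:=c_I-c_J>0$. On $I\times J$ we have $\Gamma(x-y)=\gamma((x-y)\cdot e)$, where $\gamma$ is even and $\gamma'<0$ on $(0,\infty)$. Let $\tau$ be the convolution of the indicator functions of the centered intervals of lengths $|I|$ and $|J|$. It is even, nonincreasing on $(0,\infty)$ and compactly supported. Hence
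$$\langle I,J\rangle_{\partial_e\Gamma}=\int_0^\infty\gamma'(z)\big(\tau(z-\ell)-\tau(z+\ell)\big)\,dz<0.\qedhere$$
\end{proof}

We set
$$A_R(g):=\iint_{|I|,|J|\le R}a(I,J)\,dI\,dJ.$$

\begin{pro}\label{main}
For every $\delta\in(0,1)$ and $R_0\ge1$ there is $R\ge R_0$, independent of $g$, with the following property. Assume that
\begin{equation}\label{approx}
|\Gamma*g-g^{1/p}|\le\lambda\quad\mbox{on }\supp g.
\end{equation}
Let $\omega:\R^n\to[\omega_0,1]$, with $\omega_0\ge0$, have Lipschitz constant at most $\delta/R$. Then
$$\int\omega\Big(\frac12\,g\,N_e*g-\frac{g^\beta}{p+1}\Big)\ge\frac{\omega_0}2\Big(A_{R_0}(g)+\frac{p-1}{p+1}\int g_{[R]}^\beta\Big)-C(\delta+\lambda)\int g,$$
where $C$ depends only on $n$, $s$, $p$ and $M$.
\end{pro}

\begin{proof}
We write $\simeq$, $\succeq$, $\preceq$ for relations that hold up to an error $C(\delta+\lambda)\int g$.

First we separate short and long chords. Choose $R_1<R_2<\cdots$ such that
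$$R_{l+1}\ge R_l/\delta\quad\mbox{and}\quad\int\Gamma(z)\min\{1,|z|/R_{l+1}\}\,dz\le\delta\qquad(l\ge0),$$
and let $R:=R_{\lfloor1/\delta\rfloor+1}$. For some $l\le1/\delta$ we have $\int(g_{[R_l]}-g_{[R_{l+1}]})\le\delta\int g$. We call a chord \emph{short} if $|I|\le R_l$, and we set
$$\bar g:=g_{[R_l]},\qquad g_1:=g-\bar g,\qquad\hat g_1:=\int_{\rm short}\hat I\,dI,\qquad g_2:=g_{[R_{l+1}]},\qquad V_2:=\Gamma*g_2.$$
Then $\int|g-g_1-g_2|\simeq0$. Each double integral below pairs a measure of mass at most $\int g$ with a function bounded by $M^p$, through a kernel bounded by $C\Gamma$. By the choice of $R$, in such an integral we may evaluate $\omega$ at either variable, or at any point within distance $R$ of it, with an error $\simeq0$.

Next we consider the long chords. The measure $\partial_eg_2$ has total variation at most $2R_{l+1}^{-1}\int g$. The kernel $N_e-\Gamma=-\partial_e((z\cdot e)\Gamma)$ has zero integral on almost every line parallel to $e$. So, with $z':=z-(z\cdot e)e$,
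$$(N_e*g_2-V_2)(x)=\int(N_e-\Gamma)(z)\big(g_2(x-z)-g_2(x-z')\big)\,dz.$$
Let $\osc(x):=\sup_{|t|\le R_l}|V_2(x+te)-V_2(x)|$, whose integral is at most $2R_l\int|\partial_eV_2|$. It follows that
\begin{equation}\label{long}
\int|N_e*g_2-V_2|\simeq0,\qquad\int\osc\simeq0.
\end{equation}

For the short chords, we multiply \eqref{pair} by the value of $\omega$ at the midpoint of $I$, and integrate over short $I$ and $J$. Since $a\ge0$, we get
\begin{equation}\label{short}
\frac12\int\omega g_1\,N_e*g_1\succeq\frac{\omega_0}2A_{R_0}(g)+\int\omega g_1\,\Gamma*g_1-\int\omega\,\Gamma*g_1\,d\hat g_1.
\end{equation}
At an endpoint of a chord of level $t$ we have $g=t$. Hence, by \eqref{approx}, at such a point
\begin{equation}\label{endpoint}
\Gamma*g_1+V_2\le t^{1/p}+\lambda.
\end{equation}
The short chords through $x$ are those with levels between $\bar g(x)$ and $g(x)$. Also, $\int\omega V_2\,d\hat g_1\simeq\int\omega V_2\,g_1$ by \eqref{long}. Thus \eqref{endpoint} gives
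\begin{equation}\label{ends}
\int\omega\,\Gamma*g_1\,d\hat g_1\preceq\frac p{p+1}\int\omega\,(g^\beta-\bar g^\beta)-\int\omega g_1V_2.
\end{equation}
Furthermore $V_2\le\bar g^{1/p}+\lambda+\osc$ on $\{g>0\}$. Where $g=\bar g$, this follows from \eqref{approx}. At any other point $x$, we use \eqref{endpoint} at an endpoint of $I(x,t)$ and let $t\searrow\bar g(x)$. Consequently
\begin{equation}\label{longlong}
\int\omega g_2V_2\preceq\int\omega\bar g^\beta.
\end{equation}

Finally, \eqref{long}, \eqref{short} and \eqref{ends} give
\begin{align*}
\frac12\int\omega g\,N_e*g&\simeq\frac12\int\omega g_1\,N_e*g_1+\int\omega g_1V_2+\frac12\int\omega g_2V_2\\
&\succeq\frac{\omega_0}2A_{R_0}(g)+\int\omega\big(g_1\,\Gamma*g_1+2g_1V_2+g_2V_2\big)\\
&\qquad-\frac12\int\omega g_2V_2-\frac p{p+1}\int\omega\,(g^\beta-\bar g^\beta).
\end{align*}
The integral in the second line is $\simeq\int\omega g\,\Gamma*g\simeq\int\omega g^\beta$. Using \eqref{longlong}, we conclude that
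$$\int\omega\Big(\frac12\,g\,N_e*g-\frac{g^\beta}{p+1}\Big)\succeq\frac{\omega_0}2A_{R_0}(g)+\Big(\frac p{p+1}-\frac12\Big)\int\omega\bar g^\beta.$$
Since $\bar g\ge g_{[R]}$, this is the claim.
\end{proof}

\section{Splitting of the solution and expansion of the tension}\label{S:split}

We fix an outward field $X$ and a concentrating sequence, whose index we omit. In this section we assume that
\begin{equation}\label{stand}
m\,\eps^{q+2s}=o(\Lambda).
\end{equation}
For every $\delta>0$ we have $\sum d_i^{-q-2s}\le\delta\cF+m(\eps/\delta)^{q+2s}$. So Lemma~\ref{Hbound} gives
\begin{equation}\label{Hsmall}
\cH=o(\Lambda).
\end{equation}

Let $\eta$ be a small dyadic number. We set $\cG:=\{i:\iota_i<\eta\}$, and denote by $m_\eta$ the number of indices outside $\cG$. We always let $\eps\to0$ first and $\eta\to0$ afterwards, and constants do not depend on $\eta$. We write $Q=o_\eta(\Lambda)$ if
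$$\lim_{\eta\to0}\limsup_{\eps\to0}|Q|/\Lambda=0.$$
Passing to a subsequence, we may assume that $\eta m_\eta/\Lambda$ converges for each $\eta$. Since $\sum_\eta\eta m_\eta\le2\cI$, the limits are summable. Hence
\begin{equation}\label{few}
\eta\,m_\eta\le\Lambda,\qquad\eta\,m_\eta=o_\eta(\Lambda).
\end{equation}

Fix $\kappa\in(0,1/10]$, on which constants may depend. For $i\in\cG$ let
$$r_i:=\kappa\min\{\iota_i^{-1/q},d_i\},\qquad\mbox{and set}\quad O:=\R^n\setminus\bigcup_{i\in\cG}B_{r_i}(\xi_i).$$
For small $\eta$ and $\eps$ we have $r_i\ge\kappa\eta^{-1/q}\ge1$. Also $r_i\le2\kappa|\xi_i-\xi_l|$ for every $l\ne i$. So the balls $B_{2r_i}(\xi_i)$ are disjoint and contained in $D$. We write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ collects the indices in $\cG$. Then
\begin{equation}\label{Sigma1}
\Sigma\le CK(\cdot-\xi_i)\quad\mbox{in }B_{2r_i}(\xi_i),\qquad\Sigma_1\le C\eta\quad\mbox{in }O.
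\end{equation}
Indeed, in the ball we have $|x-\xi_l|\ge|\xi_i-\xi_l|/2$, so the terms with $l\ne i$ add up to at most $2^q\iota_i\le Cr_i^{-q}$. For the second bound we argue in the same way, with $\xi_i$ the point of $\{\xi_l\}_{l\in\cG}$ closest to $x$.

By \eqref{upper} and \eqref{Sigma1}, we can choose $\lambda=C_1\eta$, with $C_1$ large, so that
\begin{equation}\label{lambda}
u\le\lambda/2\quad\mbox{in }O\cap B_{2r_i}(\xi_i),\qquad u\le C\Sigma_2+\lambda/2\quad\mbox{in }O.
\end{equation}
We split $f=\sum_{i\in\cG}f_i+g+f_0$, where
$$f_i:=f\,1_{B_{r_i}(\xi_i)},\qquad g:=(f-\lambda^p)_+1_O,\qquad f_0:=\min\{f,\lambda^p\}\,1_O.$$
These are the isolated spikes, the crowded part of the solution, and the tails. Note that $\int f_i\asymp1$.

\begin{lem}\label{pieces}
The function $g$ is continuous, vanishes in the balls $B_{2r_i}(\xi_i)$, and satisfies
$$\int g\le Cm_\eta,\qquad|\Gamma*g-g^{1/p}|\le C\eta\quad\mbox{on }\supp g.$$
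Moreover $\int f_0\Sigma=o_\eta(\Lambda)$.
\end{lem}

\begin{proof}
The first two properties follow from \eqref{lambda}. On $\supp g$ we have $u\ge\lambda$, hence $u\le C\Sigma_2$, and this bounds $\int g$. Next, $\Gamma*g=u+h-\Gamma*(f-g)$. On $\supp g$ we have $0\le u-g^{1/p}\le\lambda$, and $h\le\eta$ for small $\eps$. By \eqref{KK} and \eqref{Sigma1},
\begin{equation}\label{cross}
0\le\Gamma*(f-g)\le\lambda^p+C\Sigma_1\le C\eta\quad\mbox{in }O.
\end{equation}
This proves the claims on $g$.

In $O$ we have $f_0\Sigma\le C\eta^{p-1}\min\{\Sigma,\eta\}\,\Sigma\le C\eta^{p-1}(\eta\Sigma_2+\Sigma_1^2)$. By \eqref{KK} and the bound $d_i\le C/\eps$,
$$\int_O\Sigma_1^2\le C\sum_{i\in\cG}r_i^{-q-2s}+C\cI\le C\sum_id_i^{-q-2s}+C\cI\le C\Lambda.$$
Together with \eqref{few}, this gives $\int f_0\Sigma\le C\eta^{p-1}\Lambda$.
\end{proof}

The interaction of the isolated spikes is
$$\cP:=-\frac12\sum_{i,l\in\cG,\ i\ne l}\iint\big(X_\eps(\xi_i)-X_\eps(\xi_l)\big)\cdot\nabla\Gamma(x-y)\,f_i(x)f_l(y)\,dx\,dy.$$

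\begin{pro}\label{expansion}
Under assumption \eqref{stand}, $\ c\,\cF+\cP+T_{X_\eps}(g)\le o_\eta(\Lambda)$.
\end{pro}

\begin{proof}
Let $\zeta\in C_c^\infty(B_2)$ be equal to $1$ in $B_1$, and set
$$Z(x):=X_\eps(x)-\sum_{i\in\cG}\zeta\Big(\frac{x-\xi_i}{r_i}\Big)\big(X_\eps(x)-X_\eps(\xi_i)\big).$$
Then $|DZ|\le C$, $Z=X_\eps(\xi_i)$ in $B_{r_i}(\xi_i)$, and $Z=X_\eps$ outside $D$ and near $\supp g$. By Proposition~\ref{pohozaev} and \eqref{Hsmall}, $T_Z(f)\le-c\,\cF+o(\Lambda)$.

We insert the splitting of $f$ in the double integral of \eqref{tension}. The terms $f_if_i$ vanish, and the terms $f_if_l$ with $i\ne l$ give $\cP$. By \eqref{NZ}, the terms containing $f_0$ are bounded by $C\int f_0\Sigma$. By \eqref{cross}, the terms $f_ig$ add up to at most $C\eta m_\eta$ in absolute value. In the last integral of \eqref{tension}, $\dv Z$ vanishes outside $O$, while $0\le f^\beta-g^\beta\le\beta uf_0\le Cf_0\Sigma$ in $O$. Hence, by \eqref{few} and Lemma~\ref{pieces}, $T_Z(f)=\cP+T_{X_\eps}(g)+o_\eta(\Lambda)$.
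\end{proof}

\section{Energy estimates}\label{S:energy}

This section is devoted to the following a priori bound.

\begin{thm}\label{apriori}
Consider a concentrating sequence, and assume that an outward field $X$ is expanding on $\cK$. Then $m\le C$ and $\cI+\cF\le C\eps^q$.
\end{thm}

The main point is that $\Lambda\le Cm^2\eps^q$. We suppose, towards a contradiction, that along a subsequence
\begin{equation}\label{contra}
m^2\eps^q=o(\Lambda).
\end{equation}
Then \eqref{stand} holds, and we use the notation of Section~\ref{S:split}. The next two lemmata are proved under assumption \eqref{contra}.

\begin{lem}\label{signs}
If $\kappa$ is small enough, then
\begin{equation}\label{Plower}
\cP\ge c\,\cI-Cm_\eta-o(\Lambda).
\end{equation}
Moreover, let $\delta$, $R_0$ and $R$ be as in Proposition~\ref{main}. For chords in any coordinate direction and for small $\eps$,
\begin{equation}\label{defect}
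A_{R_0}(g)+\int g_{[R]}^\beta\le C\,\frac\delta\eta\,\Lambda+o_\eta(\Lambda),
\end{equation}
where $C$ and the last term do not depend on $\delta$ and $R_0$.
\end{lem}

\begin{proof}
We have $e\cdot DXe\ge c$ in the $2\delta_1$-neighborhood of $\cK$, for some $\delta_1>0$. Let $i\ne l$ in $\cG$. If $\eps|\xi_i-\xi_l|\le\delta_1$, then for $x\in B_{r_i}(\xi_i)$ and $y\in B_{r_l}(\xi_l)$
$$\big(X_\eps(\xi_i)-X_\eps(\xi_l)\big)\cdot(x-y)\ge\big(c-4\kappa\|DX\|_{L^\infty}\big)|\xi_i-\xi_l|^2.$$
For small $\kappa$, by \eqref{Gamma}, this pair contributes at least $cK(\xi_i-\xi_l)$ to $\cP$. For any other pair, both its contribution and $K(\xi_i-\xi_l)$ are $O(\eps^q)$. So, by \eqref{contra},
$$\cP\ge c\sum_{i,l\in\cG,\ i\ne l}K(\xi_i-\xi_l)-o(\Lambda).$$
This proves \eqref{Plower}. With Proposition~\ref{expansion}, it also gives
\begin{equation}\label{Tsmall}
T_{X_\eps}(g)\le o_\eta(\Lambda).
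\end{equation}

Every positive definite matrix is a combination, with positive coefficients, of some matrices $e\otimes e$ that form a basis of the symmetric matrices. (Take any such basis and apply a congruence to its sum.) The same basis works for nearby matrices. We apply this to $\frac12(DX+DX^T)-\omega_0{\rm Id}$, with $\omega_0>0$ small, and use a partition of unity. We obtain
$$\tfrac12(DX+DX^T)=\sum_e\omega_e\,e\otimes e\quad\mbox{near }\cK.$$
Here $e$ ranges over a finite set of unit vectors, the $\omega_e\ge0$ are bounded and Lipschitz in $\R^n$, and $\omega_e\ge\omega_0$ for the coordinate directions. Multiplying $X$ by a constant, we may assume $\omega_e\le1$.

By \eqref{upper}, for fixed $\eta$ the set $\supp g$ stays at bounded distance from the centers, so $\eps\supp g$ approaches $\cK$. Thus, for $x\in\supp g$, we have $\dv X_\eps(x)=\sum_e\omega_e(\eps x)$ and
$$\Big|N_{X_\eps}(x,y)-\sum_e\omega_e(\eps x)N_e(x-y)\Big|\le C\min\{1,\eps|x-y|\}\,\Gamma(x-y).$$
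Since $\int g\le C\Lambda/\eta$, it follows that
$$T_{X_\eps}(g)=\sum_e\int\omega_e(\eps x)\Big(\frac12\,g\,N_e*g-\frac{g^\beta}{p+1}\Big)dx+o(\Lambda).$$
For small $\eps$, Proposition~\ref{main} applies to each term. By Lemma~\ref{pieces}, its error is at most $C(\delta+\eta)m_\eta$. Now \eqref{defect} follows from \eqref{few} and \eqref{Tsmall}.
\end{proof}

\begin{lem}\label{crowded}
For fixed $L$, let $\cC_L$ be the set of centers that have another center within distance $L$. Then $\#\cC_L=o(\Lambda)$.
\end{lem}

\begin{proof}
Suppose that $\#\cC_L\ge c\Lambda$ along a subsequence. In this proof, chords are those of $f$. For $\xi\in\cC_L$ and an integer $S\ge1$, let
$$Q_S(\xi):=\{(x,t):\ x\in B_S(\xi),\ 1/S<t<f(x)\}.$$
Summing over the $n$ coordinate directions, we define
\begin{align*}
\alpha_{S,R}(\xi)&:=\sum_e\big|\{(x,t)\in Q_S(\xi):\ |I(x,t)|>R\}\big|^\beta,\\
\alpha'_S(\xi)&:=\sum_e\iint_{Q_S(\xi)\times Q_S(\xi)}1_{\{|I|,|J|\le S\}}\,\frac{a(I,J)}{|I|\,|J|},
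\end{align*}
where $I$ and $J$ are the chords determined by the two variables.

If $\eta$ is small in terms of $S$ and $L$, then $B_S(\xi)\subseteq O$ and $\lambda^p<1/S$. By \eqref{lambda}, the chords involved are then chords of $g$, with level lowered by $\lambda^p$. The balls $B_S(\xi)$ have bounded overlap. Hence, using H\"older's inequality,
$$\sum_{\xi\in\cC_L}\alpha_{S,R}(\xi)\le C_S\sum_e\int g_{[R]}^\beta,\qquad\sum_{\xi\in\cC_L}\alpha_S'(\xi)\le C_S\sum_eA_S(g).$$
The left hand sides do not depend on $\eta$. We apply \eqref{defect} with $R_0=S$, choosing first $\eta$ and then $\delta$ small. We find that the average of $\alpha_S'$ over $\cC_L$ tends to $0$. We also find $R_S$ such that the average of $\alpha_{S,R_S}$ is eventually less than $4^{-S}$. So, for each $S'$, the average of $S'\alpha'_{S'}+\sum_{S\le S'}2^S\alpha_{S,R_S}$ is eventually less than $2$. Restoring the index $j$, we can therefore choose $S_j\to\infty$ and $\xi^j\in\cC_L$ with
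\begin{equation}\label{select}
\alpha'_{S_j}(\xi^j)\to0,\qquad\alpha_{S,R_S}(\xi^j)\le2^{1-S}\quad\mbox{for all }S\le S_j.
\end{equation}

Since $d_*\to\infty$, a subsequence of $u_j(\xi^j+\cdot)$ converges locally uniformly to a solution $v\le M$ of \eqref{LIM} in $\R^n$. By the definition of $\cC_L$,
\begin{equation}\label{twopoints}
\mbox{$\{v\ge\theta\}$ contains two points at distance at least $\rho$.}
\end{equation}

Fix a coordinate direction $e$. If the chord $I(x,t)$ of $v^p$ is longer than $R$, then so is that of $u_j^p(\xi^j+\cdot)$ for large $j$. By \eqref{select} and Fatou's lemma, letting $S\to\infty$, the chord $I(x,t)$ of $v^p$ is bounded for almost every $(x,t)$.

On each line, $v^p$ has at most countably many local minimum values. If $t$ is not one of them and $I(x,t)$ is bounded, then $v^p<t$ at points arbitrarily close to each endpoint. In this case the chords of $u_j^p(\xi^j+\cdot)$ converge to $I(x,t)$. Using \eqref{select} and Fatou's lemma again, we get $a(I,J)=0$ for almost every pair of chords of $v^p$. By Lemma~\ref{chords}, almost all chords have their midpoints on one hyperplane orthogonal to $e$.

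Thus, on almost every line parallel to $e$, the function $v$ is symmetric about this hyperplane and tends monotonically to zero away from it. By uniform continuity, this holds on every such line. Since this is true for all $n$ coordinate directions, $v$ vanishes at infinity. By (C), $v$ is a translate of a profile, and then \eqref{twopoints} contradicts Lemma~\ref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}]
Assume \eqref{contra}. A center with $\iota_i\ge\eta$ has another center within distance $C\eta^{-1/(2s)}$. By Lemma~\ref{crowded}, $m_\eta=o(\Lambda)$ for each $\eta$. Hence $|T_{X_\eps}(g)|\le C\int g=o(\Lambda)$. Proposition~\ref{expansion} and \eqref{Plower} now give $c\Lambda\le o_\eta(\Lambda)$, which is absurd. Therefore $\Lambda\le Cm^2\eps^q$.

If $m$ is large, a volume count shows that at least half of the centers have another center within distance $Cm^{-1/n}/\eps$. Thus
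$$c\,m^{2+2s/n}\eps^q=c\,m\,(m^{1/n}\eps)^q\le\cI\le Cm^2\eps^q.$$
So $m$ is bounded, and $\Lambda\le C\eps^q$.
\end{proof}

\section{The min-max scheme}\label{S:minmax}

In this section $\Omega$ satisfies the assumption of Theorem~\ref{TH3}. Let $\cS$ be the best constant in $\cS\|v_+\|_{L^{p+1}}^2\le\|v\|^2$. By \cite{FLS}, the extremals are the positive multiples of the translates of $w$. We consider
$$\cJ(v):=\Big(\frac{\|v\|^2}{\cS}\Big)^{\frac{p+1}{p-1}}\quad\mbox{on}\quad\cM:=\Big\{v\in H^s_0(D):\ \int v_+^{p+1}=1\Big\}.$$
Since $D$ is bounded and $p$ is subcritical, $\cJ$ satisfies the Palais--Smale condition. If $v$ is a critical point, then $u=\|v\|^{2/(p-1)}v$ is positive in $D$ by the maximum principle. It gives a solution of \eqref{EQ} with energy $\cE_0\cJ(v)$.

\subsection{Energy levels}
Let $\Omega^t:=\{b\le t\}$. Fix $\delta_0>0$ so small that $b$ is the signed distance on $\{|b|\le3\delta_0\}$. The inclusions between the sets $\Omega^t$, for $|t|\le2\delta_0$, are then homotopy equivalences. Given $k$, we set
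$$r:=\frac{\delta_0}{10k},\qquad R:=\frac r{2\eps},\qquad\gamma:=C_2\,kR^{-2s},$$
with $C_2$ a large constant. If $k\le c\,\eps^{-2s/(1+2s)}$ with $c$ small, then $R\ge1$ and $\gamma\le Ck(k\eps)^{2s}\le1/8$. We define
$$\cZ:=\Big\{v\in\cM:\ \int_{B_R(z)}v_+^{p+1}\le\frac1k\ \mbox{ for every }z\in\R^n\Big\}.$$

\begin{lem}\label{lower}
We have $\cJ\ge k-\gamma$ on $\cZ$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$, and $\chi_z:=R^{-n/2}\chi((\cdot-z)/R)$. The usual localization formula gives
$$\int\|\chi_zv\|^2dz=\|v\|^2+\frac{c_{n,s}}2\iint\frac{v(x)v(y)}{|x-y|^q}\int(\chi_z(x)-\chi_z(y))^2dz\,dx\,dy\le(1+CR^{-2s})\|v\|^2,$$
because the inner integral is at most $C\min\{1,|x-y|^2/R^2\}$. For $v\in\cZ$, the H\"older and Sobolev inequalities yield
$$1=\iint v_+^{p-1}(\chi_zv)^2\,dx\,dz\le k^{-\frac{p-1}{p+1}}(1+CR^{-2s})\,\frac{\|v\|^2}{\cS}.\qedhere$$
\end{proof}

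For a compact set $Y$, let $\cB_l(Y)$ be the space of probability measures supported on at most $l$ points of $Y$, with the weak topology. Take a grid of closed cubes of diameter $r$, and let $\Pi$ be the union of those that meet $\Omega^{-2\delta_0}$. Then $\Pi\subseteq\Omega^{-\delta_0}$.

Let $\tilde w$ be obtained by cutting $w$ off smoothly between $B_{R/2}$ and $B_R$, and normalizing in $L^{p+1}$. By \eqref{product} and the decay $w\le CK$ \cite{FLS}, we have $\|\tilde w\|^2\le\cS(1+CR^{-2s})$. For $\sigma=\sum t_i\delta_{x_i}\in\cB_k(\Pi)$ we set
$$\phi_\sigma:=\Big(\sum_it_i\,\tilde w^2(\cdot-x_i/\eps)\Big)^{1/2},\qquad\Phi(\sigma):=\frac{\phi_\sigma}{\|\phi_\sigma\|_{L^{p+1}}}\in\cM.$$

\begin{lem}\label{test}
The map $\Phi$ is continuous, and $\cJ\circ\Phi\le l+\gamma$ on $\cB_l(\Pi)$ for $l\le k$.
\end{lem}

\begin{proof}
The functions $\phi_\sigma$ are uniformly Lipschitz, are supported in $D$, and depend continuously on $\sigma$ in $L^\infty$. This gives continuity in $H^s$. The triangle inequality in $\R^l$, applied in the Gagliardo seminorm, gives $\|\phi_\sigma\|^2\le\|\tilde w\|^2$. Finally $\int\phi_\sigma^{p+1}\ge\sum t_i^{(p+1)/2}\ge l^{-(p-1)/2}$.
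\end{proof}

\subsection{The linking}

\begin{pro}\label{link}
Let $k\ge2$. Every homotopy in $\cM$ from $\Phi|_{\cB_{k-1}(\Pi)}$ to a constant map meets $\cZ$.
\end{pro}

\begin{proof}
Call a compact set $F$ \emph{small} if it is a union of at most $k-1$ connected sets, each of diameter at most $5r$ and meeting $\overline\Omega$. Replace these sets by their closed convex hulls. As long as two of the hulls meet, replace them by the convex hull of their union. The result $\hat F$ is the smallest finite union of disjoint compact convex sets that contains $F$, so it is monotone in $F$. The sum of the diameters never increases, hence $\hat F\subseteq\Omega^{\delta_0}$. Since $\hat F$ has at most $k-1$ components, $\cB_{k-1}(\hat F)$ deformation retracts onto a simplex, and so it is contractible.

Suppose that a homotopy avoids $\cZ$. For $v$ in its image, the set
$$G(v):=\Big\{x\in\R^n:\ \int_{B_R(x/\eps)}v_+^{p+1}>\frac1k\Big\}$$
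is nonempty and lies within distance $r/2$ of $\Omega$. It contains no $k$ points with mutual distances at least $r$. Hence $G+\overline B_r$ is small for every nonempty finite $G\subseteq G(v)$, as one sees by grouping the points around a maximal $r$-separated subset.

We cover the image of the homotopy by finitely many of the open sets $\{v:x\in G(v)\}$, indexed by points $x$. Each simplex of the nerve of this cover is a finite set $G$ as above. By induction on the skeleta, we can map the nerve to $\cB_{k-1}(\Omega^{\delta_0})$ so that the simplex $G$ goes into the contractible set $\cB_{k-1}(\hat F)$, with $F=G+\overline B_r$. Composing with a partition of unity, we obtain a continuous map $\Psi$ on the image of the homotopy. Thus $\Psi\circ\Phi:\cB_{k-1}(\Pi)\to\cB_{k-1}(\Omega^{\delta_0})$ is null-homotopic.

We claim that $\Psi\circ\Phi$ is also homotopic to the inclusion. The moments of order at most $2k$ identify $\cB_{k-1}(\Pi)$ with a compact semialgebraic set. So it has a triangulation in which $\cB_{k-1}(T)$ is a subcomplex for every cubical subcomplex $T$ of $\Pi$; see \cite[Theorem 9.2.1]{BCR}. The smallest $T$ containing $\supp\sigma$ is a union of at most $k-1$ closed cells. It is the same for all $\sigma$ in an open simplex, and it can only decrease on the faces. The set $F:=T+\overline B_{2r}$ is small, and $G(\Phi(\sigma))\subseteq T+B_r$. Hence both $\sigma$ and $\Psi(\Phi(\sigma))$ belong to the contractible set $\cB_{k-1}(\hat F)$. Another induction on the skeleta proves the claim.

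It follows that the inclusion $\cB_{k-1}(\Omega^{-2\delta_0})\subseteq\cB_{k-1}(\Omega^{\delta_0})$ is null-homotopic. It is also a homotopy equivalence. So $\cB_{k-1}(\overline\Omega)$ is contractible, against Lemma~\ref{bary}.
\end{proof}

We will use the homotopy $H_0(t,\sigma):=\Phi((1-t)\sigma+t\delta_{x_0})$, with $x_0\in\Pi$ fixed. By Lemma~\ref{test}, $\cJ\le k+\gamma$ on its image.

\subsection{The shape of the critical points}
Now $k$ is fixed and $\eps\to0$, so that $R\to\infty$ and $\gamma\to0$. Let $w_k:=k^{-1/(p+1)}w/\|w\|_{L^{p+1}}$, and consider the $1$-Lipschitz function
$$\Theta(v):=\inf_{z_1,\dots,z_k}\Big\{\Big\|v-\sum_{i=1}^kw_k(\cdot-z_i)\Big\|+\sum_{i\ne l}\frac1{|z_i-z_l|}\Big\}.$$

\begin{lem}\label{profiles}
There is $\tau>0$ with the following property. Let $\eps_j\to0$ and $v_j\in\cM$, with $\cJ(v_j)\to k$. Assume either {\rm(a)} $v_j\in\cZ$, or {\rm(b)} $\Theta(v_j)\le3\tau$ and $\|\nabla\cJ(v_j)\|\to0$. Then $\Theta(v_j)\to0$.
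\end{lem}

\begin{proof}
(a) We use concentration-compactness \cite{Li}. Along a subsequence, $v_j$ is a sum of mutually diverging translates of functions $V_l\ne0$, plus a remainder that is small in $L^{p+1}$. The quantities $\|\cdot\|^2$ and $\int(\cdot)_+^{p+1}$ split accordingly. The masses $t_l:=\int(V_l)_+^{p+1}$ have sum $1$, and $t_l\le1/k$ because $R\to\infty$. Thus
$$\cS k^{\frac{p-1}{p+1}}=\lim\|v_j\|^2\ge\sum_l\|V_l\|^2\ge\cS\sum_lt_l^{\frac2{p+1}}\ge\cS k^{\frac{p-1}{p+1}}.$$
So there are exactly $k$ functions $V_l$, each is an extremal of mass $1/k$, and the remainder tends to zero in $H^s$.

(b) The functions $u_j:=\|v_j\|^{2/(p-1)}v_j$ satisfy $\|u_j\|^2\to k\|w\|^2$. They lie within $C\tau$ of a sum $\sum_iw(\cdot-z_{i,j})$ with $|z_{i,j}-z_{l,j}|\ge1/(4\tau)$. For small $\tau$, the weak limit $W_i$ of a subsequence of $u_j(z_{i,j}+\cdot)$ is nonzero. It is a nonnegative $H^s$ solution of \eqref{LIM} in $\R^n$ or in a half-space. So it is bounded and H\"older continuous, and it vanishes at infinity. By Lemma~\ref{liouville} and (C), it is a translate of a profile.

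For small $\tau$, a radially decreasing function cannot be within $C\tau$ of a sum of two or more of these translates of $w$: its superlevel set at height $\theta$ would be a ball of bounded measure and of diameter at least $c/\tau$. Hence $|z_{i,j}-z_{l,j}|\to\infty$, and
$$k\|w\|^2=\sum_i\|W_i\|^2+\Big\|u_j-\sum_iW_i(\cdot-z_{i,j})\Big\|^2+o(1).$$
Since $\|W_i\|\ge\|w\|$, with equality only for translates of $w$, the claim follows.
\end{proof}

\begin{pro}\label{local}
Let $k\ge2$. For small $\eps$, there is a critical point of $\cJ$ in the set $\mathcal N:=\{\Theta\le3\tau,\ |\cJ-k|\le2\gamma\}$.
\end{pro}

\begin{proof}
By Lemma~\ref{profiles}, for small $\eps$ we have $\Theta<\tau$ on $\cZ\cap\{\cJ\le k+\gamma\}$. We also have $\|\nabla\cJ\|\ge c$ on $\mathcal N\cap\{\Theta\ge\tau\}$, with $c$ independent of $\eps$.

If $\mathcal N$ contains no critical point, then $\|\nabla\cJ\|\ge c_\eps>0$ on $\mathcal N$. Consider the flow of $-\chi\nabla\cJ/\|\nabla\cJ\|$, where $\chi$ is a locally Lipschitz cutoff that vanishes outside $\mathcal N$ and equals $1$ on $\{\Theta\le2\tau,\ |\cJ-k|\le\gamma\}$. This flow fixes $\Phi(\cB_{k-1}(\Pi))$. By Proposition~\ref{link}, some trajectory starting on the image of $H_0$ lies in $\cZ$ at time $3\gamma/c_\eps$.

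By Lemma~\ref{lower}, $|\cJ-k|\le\gamma$ along this trajectory, and $\Theta<\tau$ at its end. It cannot come from $\{\Theta\ge2\tau\}$, since $\cJ$ would then drop by at least $c\tau>2\gamma$. So $\chi=1$ along it, and $\cJ$ drops by at least $3\gamma$. This is a contradiction.
\end{proof}

\section{Proof of Theorems \ref{TH1}, \ref{TH2} and \ref{TH3}}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{TH2}]
By Lemma~\ref{decay}, (i) means that $m$ is bounded. The set $\{u\ge\theta\}$ lies within distance $\rho$ of the centers, so (i) implies (ii). Clearly (ii) implies (iii), and (iv) implies (i) by Theorem~\ref{apriori}.

Assume (iii). For any $\delta>0$, the set $\cK$ is a finite disjoint union of compact sets $\cK_l\subset B_\delta(x_l)$. Take cutoffs $\zeta_l\in C_c^\infty(B_\delta(x_l),[0,1])$ with disjoint supports, equal to $1$ near $\cK_l$. The field
$$X:=\nabla b+\big(1+\|D^2b\|_{L^\infty}\big)\sum_l\zeta_l(x)\,(x-x_l)$$
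is expanding on $\cK$, and it is outward for small $\delta$. This proves (iv).

Now assume that these conditions hold. By Theorem~\ref{apriori},
\begin{equation}\label{sep}
\eps|\xi_i-\xi_l|\ge c\quad(i\ne l),\qquad\eps d_i\ge c\,\eps^{2s/(n+4s+1)}.
\end{equation}
So eventually $m=k$, and after relabeling $\eps\xi_i\to P_i$. A subsequence of $u(\xi_i+\cdot)$ converges locally uniformly to a nonzero solution bounded by $CK$. By (C), this is a translate of a profile $W_i$. Together with \eqref{upper}, this gives \eqref{shape}, with $|P_{i,j}-\eps\xi_i|\le C\eps$.

For fixed $\eta$ and small $\eps$, all indices belong to $\cG$ and $g=0$. If $k=1$ and $P_1\in\partial\Omega$, then $\eps d_1\to0$. Hence \eqref{stand} holds, with $\Lambda=\cF$ and $\cP=0$, and Proposition~\ref{expansion} gives a contradiction.

If $k\ge2$, then $\Lambda\asymp\eps^q$ and \eqref{stand} holds again. We apply Proposition~\ref{expansion} to an arbitrary outward field $X$, and get $\limsup\eps^{-q}\cP\le0$. By \eqref{Gamma}, \eqref{Sigma1} and dominated convergence, $\eps^{-q}\cP$ tends to a positive multiple of
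$$\frac12\sum_{i\ne l}\mu_i\mu_l\,\frac{(X(P_i)-X(P_l))\cdot(P_i-P_l)}{|P_i-P_l|^{q+2}}=-\sum_i\mu_i\,F_i\cdot X(P_i).$$
So $\sum\mu_iF_i\cdot X(P_i)\ge0$. The vectors $X(P_i)$ are arbitrary, except that $X(P_i)\cdot\nn(P_i)>0$ when $P_i\in\partial\Omega$. This yields \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH3}]
For $k=1$ we have $\cZ=\cM$, and we take a minimizer of $\cJ$. Its level lies in $[1,1+\gamma]$.

For $k\ge2$, consider the infimum of $\max\cJ\circ H$ over the homotopies $H$ in Proposition~\ref{link}. It is at least $k-\gamma$ by Lemma~\ref{lower}, and at most $k+\gamma$ because of $H_0$. On the other hand $\cJ\le k-1+\gamma<k-\gamma$ on $\Phi(\cB_{k-1}(\Pi))$. By the deformation lemma, this infimum is a critical value. This proves the first statement.

For fixed $k\ge2$ and small $\eps$, we choose instead the critical point given by Proposition~\ref{local}. For every fixed $k\ge1$, Lemma~\ref{profiles} then shows that $u-\sum_iw(\cdot-z_i)\to0$ in $H^s$, with $|z_i-z_l|\to\infty$. The convergence is uniform by Lemma~\ref{holder}. Each $z_i$ is at bounded distance from a center, and the energy is bounded. So $\eps|z_i-z_l|\ge c$, by Theorem~\ref{TH2} and \eqref{sep}.
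\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH1}]
Let $\Omega$ be simply connected. By Lemma~\ref{holder}, a sequence of solutions with diverging energy must have $\eps_j\to0$, so it has a concentrating subsequence. By Lemma~\ref{field}, this subsequence satisfies (iv), and Theorem~\ref{TH2} gives a contradiction. If $\Omega$ is not simply connected, then $H_1(\Omega;\mathbb Z)\ne0$, and the energies are unbounded by Theorem~\ref{TH3}.

We turn to the second statement. If the energy is bounded, then $\cK$ is finite and $\R^2\setminus\cK$ is connected. Conversely, suppose that $\R^2\setminus\overline\Omega$ lies in one component of $\R^2\setminus\cK$. If $\Omega$ has a hole, some smooth simple arc in $\overline\Omega\setminus\cK$ joins two different components of $\partial\Omega$. We remove a thin channel around it and round the corners. The new domain has one hole fewer, coincides with $\Omega$ near $\cK$, and satisfies the same hypothesis.

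After finitely many steps we reach a simply connected domain $\Omega'$. Let $X'$ be the field given by Lemma~\ref{field} for $\Omega'$. Let $\zeta$ be a cutoff equal to $1$ near $\cK$ and supported in an open set where $\Omega$ and $\Omega'$ coincide. Then $\zeta X'+(1-\zeta)\nabla b$ satisfies (iv), so the energy is bounded.
\end{proof}

\appendix

\section{Some geometric and topological facts}

\begin{lem}\label{field}
If $\Omega\subset\R^2$ is simply connected, some outward vector field is expanding on $\overline\Omega$.
\end{lem}

\begin{proof}
With its intrinsic length metric, $\overline\Omega$ is a CAT(0) space \cite{Bi}. Let $\varphi$ be one half of the squared intrinsic distance from a point $x_0\in\Omega$. Then $\varphi$ is Lipschitz, and the CAT(0) inequality shows that $\varphi-|x|^2/2$ is locally convex in $\Omega$. Where $\varphi$ is differentiable, $\nabla\varphi(x)$ is a bounded nonnegative multiple of the final direction $e(x)$ of the shortest path from $x_0$ to $x$.

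Shortest paths are straight inside $\Omega$, and they cannot leave $\partial\Omega$ transversally. Indeed, suppose that this happens at $z$, and take points $z'$ and $z''$ of the path, before and after $z$, at distance $t$ from $z$. As $t\to0$, their intrinsic distance is at most $(1+o(1))|z'-z''|\le(2-c)t$, which contradicts minimality.

Fix $\delta>0$. If $x$ is close enough to $\partial\Omega$ and $e(x)\cdot\nabla b(x)<-\delta$, then the last segment of the path starts transversally from $\partial\Omega$. Hence $\nabla\varphi\cdot\nabla b\ge-C\delta$ almost everywhere near $\partial\Omega$.

Let $\varphi_t$ be the mollification of $\varphi$ at scale $t/2$, composed with $x\mapsto x-t\nabla b(x)$. For small $t$ it is smooth near $\overline\Omega$. It satisfies $D^2\varphi_t\ge(1-Ct){\rm Id}$ in $\overline\Omega$, and $\nabla\varphi_t\cdot\nn\ge-C(\delta+t)$ on $\partial\Omega$. For small $\delta$ and $t$, any compactly supported smooth extension of $\nabla\varphi_t+\nabla b/(2\|D^2b\|_{L^\infty})$ is the required field.
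\end{proof}

\begin{lem}\label{bary}
If $H_d(\Omega;\mathbb Z)\ne0$ for some $d\ge1$, then $\cB_l(\overline\Omega)$ is not contractible for any $l\ge1$.
\end{lem}

\begin{proof}
Let $Y$ be the suspension of $\overline\Omega$. By \cite[Theorems 1.1 and 1.3]{KK}, the suspension of $\cB_l(\overline\Omega)$ is homotopy equivalent to $Y^{\wedge l}/\mathfrak S_l$, the quotient of the $l$-fold smash product by the symmetric group.

There are a field $\mathbb F$ and a degree $N\ge2$ with $H_N(Y;\mathbb F)\ne0$, such that either $\mathbb F=\mathbb F_2$ or $N$ is even. Indeed, if the reduced homology modulo $2$ vanishes, then the integral homology has torsion of some odd prime order. Modulo this prime, it gives nonzero homology in two consecutive degrees.

We now follow \cite{Do} and regard $Y$ as a pointed simplicial set. The simplicial vector space of reduced $\mathbb F$-chains of $Y^{\wedge l}/\mathfrak S_l$ is the $l$-th symmetric power of that of $Y$. By the Dold--Kan correspondence, the latter has the reduced chains of $S^N$ as a retract. So the reduced homology of $(S^N)^{\wedge l}/\mathfrak S_l$ is a direct summand of that of $Y^{\wedge l}/\mathfrak S_l$.

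Finally, $(S^N)^{\wedge l}/\mathfrak S_l$ is the one-point compactification of $(\R^N)^l/\mathfrak S_l$. It is a manifold outside a subcomplex of codimension at least $2$, and it is orientable if $N$ is even. Hence it has a nonzero fundamental class over $\mathbb F$.
\end{proof}

\end{document}
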